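# Farey polygons and Miranda–Persson's problem on extremal elliptic K3 surfaces

Claude

*Autonomous unpublished manuscript*

## §0.- Introduction

Let $f:X\to\mathbf P^1$ be an elliptic $K3$ surface with a zero section, and let $MW(f)$ be its group of sections. Assume that $f$ is semi-stable, with singular fibers $I_{n_1},\dots,I_{n_s}$. Then $\sum n_i=24$, and the Shioda–Tate formula reads
$$\rho(X)=26-s+\operatorname{rank}MW(f).$$
Since $\rho(X)\le20$, the fibration is *extremal* (that is, $\rho(X)=20$ and $MW(f)$ is finite) exactly when $s=6$.

Miranda and Persson found the 112 configurations $[n_1,\dots,n_6]$ which occur [MP2]. They showed that the configuration determines $MW(f)$ outside 17 cases [MP3]. As usual, the *type* $m$ of $f$ is the number of its configuration in their table. Artal Bartolo, Tokunaga and Zhang settled the 17 cases as follows.

**Theorem 0.1** ([ATZ], Theorem 0.3). *For each type below, $MW(f)$ is cyclic and its order $N$ is one of the listed values. Every listed value occurs.*

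| $m$ | configuration | $N$ | $m$ | configuration | $N$ |
|---|---|---|---|---|---|
| 2 | [1,1,1,1,2,18] | 1, 3 | 37 | [1,1,2,2,9,9] | 1, 3 |
| 4 | [1,1,1,1,4,16] | 4 | 38 | [1,1,2,3,3,14] | 1, 2 |
| 9 | [1,1,1,1,10,10] | 1, 5 | 44 | [1,1,2,4,4,12] | 4 |
| 11 | [1,1,1,2,3,16] | 1, 2 | 48 | [1,1,2,4,8,8] | 8 |
| 13 | [1,1,1,2,5,14] | 1, 2 | 53 | [1,1,3,3,4,12] | 3, 6 |
| 27 | [1,1,1,5,6,10] | 1, 2 | 55 | [1,1,3,3,8,8] | 1, 2 |
| 31 | [1,1,2,2,2,16] | 4 | 69 | [1,2,2,3,4,12] | 2, 4 |
| 32 | [1,1,2,2,3,15] | 1, 3 | 92 | [1,3,4,4,4,8] | 4 |
| 35 | [1,1,2,2,6,12] | 2, 6 | | | |

They also proved a uniqueness theorem, which concerns all 112 types.

**Theorem 0.2** ([ATZ], Theorem 0.4). *Two semi-stable extremal elliptic $K3$ surfaces with the same configuration and with isomorphic Mordell–Weil groups of order at least $4$ are isomorphic, unless the configuration is $[1,1,2,5,5,10]$, i.e., $m=49$. For $m=49$ uniqueness fails.*

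The proof of Theorem 0.1 in [ATZ] starts from the table of [MP3]. It then uses discriminant forms, the Torelli theorem, and quotients and covers attached to torsion sections. Some cases are also constructed from plane sextics found by computer algebra. Shimada and Zhang [SZ] recovered the theorem from a computer enumeration of lattices. Beukers and Montanus [BM] computed the dessins and equations of these surfaces. Fukae [F] and Degtyarev [D] gave algorithms which obtain $MW(f)$ from the monodromy and from the dessin, respectively, and [F] lists monodromies matching the table of [SZ].

The purpose of this note is to give a short proof of both theorems which can be checked entirely by hand. It uses no lattice theory, no Torelli theorem and none of these classifications. Theorem 0.1 comes from the single formula
$$N=\gcd(n_iq_i),$$
where the $q_i$ are the denominators of suitable cusps of the monodromy group. Each required surface is given by a string of nine integers, none larger than 13, from which one reads both the $n_i$ and the $q_i$. The other values of $N$ are excluded by reducing the $q_i$ modulo a prime or modulo 4.

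*Remark 0.3.* The following ingredients are known.

(1) The construction of the surfaces from their $J$-maps is the method of [MP2]. Lemma 1.2 is a form of the standard description of torsion sections by monodromy; compare [F, Theorem 4.4].

(2) The strings of §2 are a notation for certain Farey symbols of Kulkarni [Ku]. Their relation to triangulated polygons is due to Conway and Coxeter [CC].

(3) The count in Lemma 3.1 (1) is found in [MS]. Lemma 3.1 (3) is the length criterion of Miranda and Persson, proved here by taking a trace.

(4) In §4 we keep the strategy of [ATZ], which is to view the base as a covering of a modular curve as in [CP]. One lemma on coverings of degree 4 replaces the Galois closures of [ATZ] and the double sextics of [MP3].

The note is arranged as follows. In §1 we pass from surfaces to subgroups of the modular group. In §2 we construct the surfaces of Theorem 0.1, and in §3 we show that no other group occurs. Theorem 0.2 is proved in §4.

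**Conventions.** We work over $\mathbf C$. An isomorphism of elliptic surfaces sends fibers to fibers and the zero section to the zero section. Congruence subgroups are regarded as subgroups of $PSL_2(\mathbf Z)$. Fractions are in lowest terms, and $\infty=1/0$.

## §1.- Preliminaries

### 1.- Extremal surfaces and subgroups of the modular group

For general facts on elliptic surfaces see [Ko] or [SS]. Let $\mathcal H$ be the upper half-plane. For $\Gamma$ of finite index in $PSL_2(\mathbf Z)$, let $C_\Gamma$ be the curve obtained by adding the cusps to $\Gamma\backslash\mathcal H$. Call $\Gamma$ *admissible* if it is torsion-free of index 24 and $C_\Gamma\cong\mathbf P^1$. By the Riemann–Hurwitz formula it then has six cusps.

**Proposition 1.1.** *Isomorphism classes of semi-stable extremal elliptic $K3$ surfaces correspond bijectively to conjugacy classes of admissible groups $\Gamma$. The base of the fibration is $C_\Gamma$, and the singular fibers lie over the cusps, with $I_n$ over a cusp of width $n$.*

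*Proof.* A semi-stable elliptic $K3$ surface is given by an equation $y^2=x^3-3Ax+2B$, where $A,B$ are coprime binary forms of degrees 8 and 12. The map
$$J=\frac{A^3}{A^3-B^2}=1+\frac{B^2}{A^3-B^2}$$
has degree 24, with a pole of order $n$ under each fiber $I_n$.

If there are six singular fibers, $J^{-1}\{0,1,\infty\}$ has at most $8+12+6=26$ points. By Riemann–Hurwitz it has at least $72-46=26$. Hence all ramification indices over 0 are 3, all those over 1 are 2, and $J$ is unbranched outside $0,1,\infty$. The coverings $\mathbf P^1\to\mathbf P^1$ of degree 24 with these properties are exactly the maps $C_\Gamma\to C_{PSL_2(\mathbf Z)}$ with $\Gamma$ admissible, and the covering determines $\Gamma$ up to conjugacy.

Conversely, such a covering can be written in the displayed form. It determines $(A,B)$ up to $(\lambda^2A,\lambda^3B)$ with $\lambda\in\mathbf C^*$, and so it determines the surface. Q.E.D.

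### 2.- Sections and monodromy

The fiber over $\tau\in\mathcal H$ is $\mathbf C/(\mathbf Z\tau+\mathbf Z)$. Identify its first homology with $\mathbf Z^2$ by $(p,q)\mapsto q\tau-p$. The monodromy of $\gamma\in\Gamma=\pi_1(\Gamma\backslash\mathcal H)$ is then one of the two matrices representing $\gamma$. Around a fiber $I_n$ it is unipotent. So at a cusp $p/q$ of width $n$ it is
$$T=\begin{pmatrix}1-npq&np^2\\-nq^2&1+npq\end{pmatrix},\qquad T(x,y)=(x,y)+n(py-qx)\,(p,q).\tag{$*$}$$
A torsion point of a smooth fiber extends to a section if and only if the monodromy fixes it. As $MW(f)$ is finite, *it is the subgroup of $(\mathbf Q/\mathbf Z)^2$ fixed by the monodromy.*

Join a base point of $\Gamma\backslash\mathcal H$ to the six cusps by simple arcs which are otherwise disjoint, and lift the arcs to $\mathcal H$ from a common point. We call their end points $p_i/q_i$ a *system of cusps*. The corresponding matrices $T_i$ generate the monodromy group, and their product in the cyclic order of the arcs is 1. In particular any five of them generate.

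When $n_1=1$, we always conjugate $\Gamma$ so that $p_1/q_1=1/0$.

**Lemma 1.2.** *If $n_1=1$, then $MW(f)$ is cyclic of order*
$$N=\gcd(n_2q_2,\dots,n_6q_6).$$
*Any one of the five terms may be omitted.*

*Proof.* By $(*)$, the points of $(\mathbf Q/\mathbf Z)^2$ fixed by $T_1$ are the points $(x,0)$. Such a point is fixed by $T_i$ if and only if $n_iq_ix=0$. Finally, $T_1$ and any four other $T_i$ generate. Q.E.D.

### 3.- Congruence subgroups

We shall use the following classical cusp widths (see [DS, Chapter 3]). Here $\ell$ is a prime, and the index of each group is the sum of its widths.

| group | widths | group | widths |
|---|---|---|---|
| $\Gamma_0(\ell)$ | $1,\ell$ | $\Gamma_1(5)$ | 1, 1, 5, 5 |
| $\Gamma_0(4)=\Gamma_1(4)$ | 1, 1, 4 | $\Gamma_1(6)$ | 1, 2, 3, 6 |
| $\Gamma(2)$ | 2, 2, 2 | $\Gamma_1(7)$ | 1, 1, 1, 7, 7, 7 |
| $\Gamma(3)$ | 3, 3, 3, 3 | $\Gamma_1(8)$ | 1, 1, 2, 4, 8, 8 |

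For $\Gamma_0(\ell)$, the cusp of width $\ell$ consists of the $p/q$ with $\ell\nmid q$. For $\Gamma_0(4)$, the cusps $\infty,\frac12,0$ have widths $1,1,4$. They consist of the $p/q$ with $q\equiv0$, $q\equiv2$ and $q\equiv\pm1\pmod4$, respectively. Apart from $\Gamma_0(\ell)$, all groups in the table are torsion-free. For $k\ge9$ the index of $\Gamma_1(k)$ exceeds 24.

If $MW(f)$ has an element of order $k$, we may conjugate $\Gamma$ so that this element is $(1/k,0)$. Then $\Gamma\subseteq\Gamma_1(k)$. Comparing indices gives:

**Lemma 1.3.** *Every element of $MW(f)$ has order at most $8$. Order $8$ occurs only for the configuration $[1,1,2,4,8,8]$.*

## §2.- Extremal elliptic K3 surfaces with prescribed Mordell–Weil group

### 1.- Surfaces from words

A *Farey triangle* is an image under $PSL_2(\mathbf Z)$ of the ideal triangle with vertices $0,1,\infty$. These triangles tile $\mathcal H$. For admissible $\Gamma$ they divide the sphere $C_\Gamma$ into eight triangles. The vertices are the cusps, and the width of a cusp is the number of corners at it.

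Consider integers $d_1,\dots,d_9$, with $d_1=d_9=1$ and all the others greater than 1, such that the numbers
$$c_j=\frac{d_{j-1}+d_{j+1}}{d_j}\qquad(d_0=d_{10}=0)$$
are integers. A *word* is such a sequence with one parenthesis in each of its eight gaps, forming four matched pairs. An entry *belongs* to the innermost pair enclosing it, if there is one. The *width* of a pair is the sum of the $c_j$ over the entries belonging to it. Its *weight* is its width times its first entry.

Thus a pair $a(b)c$ around a single entry has width $(a+c)/b$ and weight $a+c$.

**Proposition 2.1.** *Every word defines a semi-stable extremal elliptic $K3$ surface. Its configuration consists of $1$, the four widths, and a sixth number bringing the sum to $24$. Its Mordell–Weil group is cyclic, of order the greatest common divisor of the four weights.*

*Proof.* Consecutive entries are coprime, since $\gcd(d_j,d_{j+1})=\gcd(d_{j-1},d_j)$. A largest entry therefore exceeds both its neighbors, and as it divides their sum, it equals their sum. Deleting it lowers the two neighboring $c_j$ by 1. By induction, the sequence arises from $1,1$ by inserting sums of neighbors seven times.

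Make the same insertions starting from $\frac01,\frac11$, putting $\frac{a+a'}{d+d'}$ between $\frac ad$ and $\frac{a'}{d'}$. Each insertion attaches one Farey triangle to the polygon already built, beginning with the triangle $0,1,\infty$. We obtain an ideal decagon $D$ made of eight Farey triangles. Its vertices are $\infty$, which lies in one triangle, and nine fractions with denominators $d_j$, of which the $j$-th lies in $c_j$ triangles.

Pair the two vertical sides of $D$. The other eight sides correspond to the gaps of the word; pair them as the parentheses are matched. Glue paired sides by the element of $PSL_2(\mathbf Z)$ which takes one to the other and reverses the boundary orientation. By Poincaré's polygon theorem (see [Ku]), these elements generate a torsion-free group $\Gamma$ with fundamental domain $D$. Its index is $3\cdot8=24$. The pairs do not cross, so the glued surface is a sphere and $\Gamma$ is admissible.

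Gluing a pair of parentheses identifies the two entries just inside it, and also the two entries just outside it. So the six cusps are $\infty$, one cusp for the entries belonging to each pair, and one for the entries outside all pairs. Counting corners gives the stated configuration.

The geodesics from an interior point of $D$ to one vertex in each class define a system of cusps. Choose the first entry in each pair, and apply Lemma 1.2 with the outside cusp omitted. Q.E.D.

*Example 2.2.* For the word $1(2)7(5(8)3(4)5)1$, the $c_j$ are $2,4,1,3,1,4,2,1,5$. In the order in which they open, the pairs have widths $4$, $3+4+1=8$, $1$, $2$ and weights $8,40,8,8$. The surface has configuration $[1,1,2,4,8,8]$ and $MW(f)\cong\mathbf Z/8\mathbf Z$.

### 2.- The seventeen types

By Proposition 2.1, the following words realize every case of Theorem 0.1.

**Table 2.3**

| $m$ | word | widths | weights | $N$ |
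|---|---|---|---|---|
| 2 | 1(3)2(5)3(4)5(6)1 | 1, 1, 2, 1 | 3, 5, 8, 6 | 1 |
| 2 | 1(6)5(9)4(3)2(3)1 | 1, 1, 2, 1 | 6, 9, 6, 3 | 3 |
| 4 | 1(4)3(8)5(2)3(4)1 | 1, 1, 4, 1 | 4, 8, 8, 4 | 4 |
| 9 | 1(4)3(2(5)3(7)4)1 | 1, 10, 1, 1 | 4, 20, 5, 7 | 1 |
| 9 | 1(5)4(3(5)2(5)3)1 | 1, 10, 1, 1 | 5, 30, 5, 5 | 5 |
| 11 | 1(3)2(5)3(4)9(5)1 | 1, 1, 3, 2 | 3, 5, 12, 10 | 1 |
| 11 | 1(4)3(2)3(4)5(6)1 | 1, 3, 2, 1 | 4, 6, 8, 6 | 2 |
| 13 | 1(4(7)3)2(3)4(5)1 | 5, 1, 2, 1 | 20, 7, 6, 5 | 1 |
| 13 | 1(3)5(2)5(8)3(4)1 | 2, 5, 1, 1 | 6, 10, 8, 4 | 2 |
| 27 | 1(3(5)2)3(4(9)5)1 | 6, 1, 5, 1 | 18, 5, 20, 9 | 1 |
| 27 | 1(4)3(2)7(5(8)3)1 | 1, 5, 6, 1 | 4, 10, 30, 8 | 2 |
| 31 | 1(2)3(4)5(6)7(8)1 | 2, 2, 2, 1 | 4, 8, 12, 8 | 4 |
| 32 | 1(4)7(3)2(3)4(5)1 | 2, 3, 2, 1 | 8, 9, 6, 5 | 1 |
| 32 | 1(3)2(3)4(5)11(6)1 | 1, 2, 3, 2 | 3, 6, 15, 12 | 3 |
| 35 | 1(3)5(2)7(5)3(4)1 | 2, 6, 2, 1 | 6, 12, 10, 4 | 2 |
| 35 | 1(3)5(2)7(12)5(3)1 | 2, 6, 1, 2 | 6, 12, 12, 6 | 6 |
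| 37 | 1(3)5(7)9(2(5)3)1 | 2, 2, 9, 1 | 6, 14, 18, 5 | 1 |
| 37 | 1(3)5(2(9)7)5(3)1 | 2, 9, 1, 2 | 6, 18, 9, 6 | 3 |
| 38 | 1(2)5(3)4(5)6(7)1 | 3, 3, 2, 1 | 6, 9, 10, 7 | 1 |
| 38 | 1(4)3(2)3(4)9(5)1 | 1, 3, 3, 2 | 4, 6, 12, 10 | 2 |
| 44 | 1(4)3(2)5(3)7(4)1 | 1, 4, 4, 2 | 4, 8, 12, 8 | 4 |
| 48 | 1(2)7(5(8)3(4)5)1 | 4, 8, 1, 2 | 8, 40, 8, 8 | 8 |
| 53 | 1(3)2(3)10(7)11(4)1 | 1, 4, 3, 3 | 3, 12, 21, 12 | 3 |
| 53 | 1(2)5(3)7(4)5(6)1 | 3, 4, 3, 1 | 6, 12, 12, 6 | 6 |
| 55 | 1(3)8(5)7(2(5)3)1 | 3, 3, 8, 1 | 9, 15, 16, 5 | 1 |
| 55 | 1(2)5(3(10)7(4)5)1 | 3, 8, 1, 3 | 6, 24, 10, 12 | 2 |
| 69 | 1(3)5(2)3(4)9(5)1 | 2, 4, 3, 2 | 6, 8, 12, 10 | 2 |
| 69 | 1(2)3(4)9(5)11(6)1 | 2, 3, 4, 2 | 4, 12, 20, 12 | 4 |
| 92 | 1(2)7(5)13(8)11(3)1 | 4, 4, 3, 4 | 8, 20, 24, 12 | 4 |

## §3.- Determination of the Mordell–Weil group for the seventeen types

Now let $f$ be any surface of one of the types in Theorem 0.1. All of them have $n_1=1$. We fix a system of cusps with $q_1=0$, so that $MW(f)$ is cyclic of order $N=\gcd(n_iq_i)$ by Lemma 1.2.

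**Lemma 3.1.** *Let $\ell$ be a prime.*

(1) *If $\ell\mid N$, the $n_i$ with $\ell\nmid q_i$ are multiples of $\ell$, and their sum is $24\ell/(\ell+1)$.*

(2) *Suppose that $4\mid n_i$ whenever $q_i$ is odd. Then the sums of the $n_i$ with $q_i$ odd, with $q_i\equiv2$ and with $q_i\equiv0\pmod4$ are $16$, $4$ and $4$, respectively.*

(3) *If $\ell$ divides three of the $n_i$, then $\ell\mid N$.*

*Proof.* The lower left entry of $T_i$ is $-n_iq_i^2$. Hence in (1) the group $\Gamma$ lies in $\Gamma_0(\ell)$, with index $24/(\ell+1)$. In (2) it lies in $\Gamma_0(4)$, with index 4. The widths of the cusps above a cusp of width $w$ add up to $w$ times this index. This proves (1) and (2).

In (3), three of the $T_i$ are trivial modulo $\ell$, and the product relation becomes $T_1T_jT_k\equiv1$. Therefore
$$2-n_jq_j^2=\operatorname{tr}(T_1T_j)\equiv\operatorname{tr}(T_k^{-1})=2\pmod\ell.$$
So $\ell\mid n_iq_i$ for every $i\ne k$, and the term $n_kq_k$ may be omitted. Q.E.D.

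**Lemma 3.2.** *For the configuration $[1,1,1,1,4,16]$, the order $N$ is even.*

*Proof.* Consider the eight triangles on the sphere $C_\Gamma$. We claim that a vertex carrying a loop has at least five corners. On each side of the loop, the adjacent triangle has two corners at that vertex. If there is no further corner on that side, the other two edges of the triangle are glued together and the triangle fills the whole side. With eight triangles this cannot happen on both sides, which proves the claim.

So all loops are at the vertex $P$ of width 16. At a vertex of width 1, the two edges of the only corner are glued together, and the third edge of that triangle is a loop. Such a vertex is therefore joined only to $P$. It follows that every edge has an end at $P$, and each triangle has at most one corner away from $P$. There are eight such corners, so each triangle has exactly one.

Hence the set of fractions not lying over $P$ contains $\infty$ and contains exactly one vertex of each Farey triangle. Only one set has these properties, because the chosen vertex of a triangle determines that of each adjacent triangle. It is the set of fractions with even denominator. Thus $q_i$ is even at every cusp other than $P$, and $N$ is even. Q.E.D.

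*Proof of Theorem 0.1.* Existence was shown in §2. It remains to exclude the unlisted values of $N$.

**Step 1.** *Upper bounds.* By Lemma 1.3 we have $N\le8$, with equality only if $m=48$. By Lemma 3.1 (1), the prime $\ell=2,3,5,7$ can divide $N$ only if some multiples of $\ell$ among the $n_i$ add up to $16,18,20,21$, respectively. Hence:

- $2\nmid N$ for $m=2,9,32,37$;
- $3\nmid N$ unless $m=2,32,35,37,53$;
- $5\nmid N$ unless $m=9$, and $7\nmid N$ in all cases.

If $4\mid N$, then Lemma 3.1 (2) applies, and $n_i$ is even when $q_i\equiv2\pmod4$. So the multiples of 4 among the $n_i$ add up to at least 16, and the even $n_i$ add up to at least 20. The first condition fails for $m=35$, and the second for $m=11,13,27,38,53,55$.

In every case, then, $N$ divides the largest listed value. This settles the nine types for which 1 is listed.

**Step 2.** *Prime divisors.* Lemma 3.1 (3) gives $3\mid N$ for $m=53$, and $2\mid N$ for $m=31,35,44,48,69,92$. This settles $m=35,53,69$. Lemma 3.2 gives $2\mid N$ for $m=4$.

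**Step 3.** *The types $4,31,44,48,92$.* Since $N$ is even, the $n_i$ with $q_i$ odd are even and add up to 16. This forces the second column of the table below. Its entries are multiples of 4, so Lemma 3.1 (2) applies. The last column has sum 4 and contains $n_1=1$, which forces the rest of the table.

| $m$ | $n_i$ with $q_i$ odd | with $q_i\equiv2\pmod 4$ | with $q_i\equiv0\pmod 4$ |
|---|---|---|---|
| 4 | 16 | 4 | 1, 1, 1, 1 |
| 31 | 16 | 2, 2 | 1, 1, 2 |
| 44 | 4, 12 | 4 | 1, 1, 2 |
| 48 | 8, 8 | 4 | 1, 1, 2 |
| 92 | 4, 4, 8 | 4 | 1, 3 |

In each row all the $n_iq_i$ are multiples of 4, so $4\mid N$. For $m=48$, recall that $q_1=0$. All the $n_iq_i$ are then multiples of 8, except possibly the term of the second fiber $I_1$. That term may be omitted, so $8\mid N$. Q.E.D.

## §4.- Uniqueness for Mordell–Weil groups of order at least four

In this section we prove Theorem 0.2. A double covering $\mathbf P^1\to\mathbf P^1$ is determined by its two branch points. In degree 4 we have the following, where a partition is written as the string of its parts.

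**Lemma 4.1.** *A covering $\mathbf P^1\to\mathbf P^1$ of degree $4$, unbranched outside three given points, is determined by the partitions of $4$ over these points. Up to order, the possible triples are*
$$(4,4,1111),\quad(4,31,211),\quad(4,22,211),\quad(31,31,22),\quad(31,31,31),\quad(22,22,22).$$

*Proof.* By Riemann–Hurwitz there are six parts in all. If one partition is $4$, the covering is determined by the preimage of an arc joining the other two points. This is a two-colored plane tree with four edges. There are three trees with four edges, each with only one plane embedding, and they give the first three triples.

Otherwise each partition is $31$ or $22$, so two of the three monodromy permutations have the same cycle type. These two generate a transitive group. Up to simultaneous conjugation they are therefore $(123),(124)$, or $(123),(142)$, or $(12)(34),(13)(24)$. These give the last three triples. Q.E.D.

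Suppose that $MW(f)\subset(\mathbf Q/\mathbf Z)^2$ has order at least 4. By Lemma 1.3 it contains $(\mathbf Z/k\mathbf Z)^2$ with $k\in\{2,3\}$, or $\mathbf Z/k\mathbf Z$ with $4\le k\le7$. Accordingly, after conjugation, $\Gamma$ lies in $\Gamma'=\Gamma(k)$ or $\Gamma'=\Gamma_1(k)$.

As $\Gamma'$ is torsion-free, $g:C_\Gamma\to C_{\Gamma'}$ is branched only over cusps. A point of ramification index $e$ over a cusp of width $w$ has width $ew$. By Proposition 1.1, it suffices to recover $g$ from the configuration, up to conjugation in $PSL_2(\mathbf Z)$.

### 1.- The case $MW(f)\supseteq(\mathbf Z/2\mathbf Z)^2$

Here $\deg g=4$, and the parts of the three partitions are the numbers $n_i/2$. The six triples of Lemma 4.1 have different collections of parts, so the configuration determines the triple up to order. The group $PSL_2(\mathbf Z)/\Gamma(2)\cong S_3$ permutes the three cusps in every way. Hence the surface is unique.

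### 2.- The case $MW(f)\supseteq\mathbf Z/4\mathbf Z$

Again $\deg g=4$. If all the $n_i$ are even, the monodromy is trivial modulo 2 by $(*)$, and we are in the previous case. So let some $n_i$ be odd.

The point $(1/4,0)$ is fixed, so $4\mid nq$ at every cusp $p/q$ of width $n$. Hence the partition over $\frac12$ has only even parts, and the odd widths lie over $\infty$. Lemma 4.1 leaves six possibilities.

| over $\infty$ | over $\frac12$ | over $0$ | configuration |
|---|---|---|---|
| 1111 | 4 | 4 | [1,1,1,1,4,16] |
| 211 | 22 | 4 | [1,1,2,2,2,16] |
| 211 | 4 | 31 | [1,1,2,4,4,12] |
| 211 | 4 | 22 | [1,1,2,4,8,8] |
| 31 | 22 | 31 | [1,2,2,3,4,12] |
| 31 | 4 | 211 | [1,3,4,4,4,8] |

The configurations are distinct, so each determines $g$.

### 3.- The cases $MW(f)\supseteq(\mathbf Z/3\mathbf Z)^2$, $\mathbf Z/6\mathbf Z$, $\mathbf Z/7\mathbf Z$

For $\Gamma(3)$, the map $g$ is a double covering. The group $PSL_2(\mathbf Z)/\Gamma(3)\cong A_4$ is transitive on pairs of cusps, so all choices of branch points are conjugate.

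For $\Gamma_1(6)$, the map $g$ is again a double covering. Branching at the cusps of widths $a,b$ gives the widths $2a,2b,c,c,d,d$, where $\{a,b,c,d\}=\{1,2,3,6\}$. We recover $2a$ and $2b$ as the values occurring an odd number of times.

For $\Gamma_1(7)$, which has index 24, we have $\Gamma=\Gamma_1(7)$.

### 4.- The case $MW(f)\supseteq\mathbf Z/5\mathbf Z$

The map $g$ is a double covering. Branching at both cusps of width 1 gives $[2,2,5,5,5,5]$, and branching at both cusps of width 5 gives $[1,1,1,1,10,10]$. These two surfaces are therefore unique.

The other four pairs of cusps give four admissible subgroups of index 2 in $\Gamma_1(5)$, all with configuration $[1,1,2,5,5,10]$. Their matrices $T_i$ represent elements of $\Gamma_1(5)$ and have trace 2, so they fix $(1/5,0)$. By Lemmas 1.2 and 1.3, this point generates $MW(f)$ for each of the four.

An element conjugating one of these subgroups to another must preserve the group generated by $(1/5,0)$, and so lies in $\Gamma_0(5)$. But $\Gamma_1(5)$ normalizes each of the four and has index 2 in $\Gamma_0(5)$. Each is therefore conjugate to at most one other, and uniqueness fails for $m=49$.

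This completes the proof of Theorem 0.2. Q.E.D.
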